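\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mtheorem}{Theorem}
\newtheorem{mcor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\begin{document}

\title{Powerful and $p$-central subgroups of $\GL(n,p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer two questions of Halasi, Podoski, Pyber and Szab\'o on $p$-subgroups $G$ of $\GL(n,p)$. If $G$ is $p$-central, then $\Omega_2(G)/\Omega_1(G)$ has order at most $p^n$. If $G$ is powerful, then $\Phi(G)$ can be generated by $n$ elements for $p\geq 5$ and by $3n$ elements for $p=3$, whereas for $p=2$ there is no bound linear in $n$.
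\end{abstract}

\maketitle

\section{Introduction}

A $p$-subgroup of $\GL(n,p)$ may need about $n^2/4$ generators, and so may its Frattini subgroup. For odd $p$ the standard examples have exponent $p$, which raises the question of how much room there is in $\GL(n,p)$ for elements of larger order. Halasi, Podoski, Pyber and Szab\'o \cite[Theorem~1.14]{HPPS} showed that there is very little in the abelian case. If $A\leq\GL(n,p)$ is an abelian $p$-group, then $|A:\Omega_1(A)|\leq p^n$, and so $\Phi(A)$ can be generated by $n$ elements. They deduced this from a theorem on commutative algebras of matrices, and applied it to the abelian subgroups of arbitrary finite $p$-groups.

\smallskip

The powerful, the $p$-central and the regular $p$-groups each share much of the power structure of abelian groups, and two questions in \cite{HPPS} ask whether the bound extends to them. Question~3.2 there asks whether $|\Omega_2(G)/\Omega_1(G)|\leq p^n$ for every $p$-central subgroup $G$ of $\GL(n,p)$. Question~3.4 asks whether $\Phi(G)$ can be generated by $n$ elements, or at least by $O(n)$ elements, if $G$ is $p$-central, powerful or regular. In this paper we answer both questions. For powerful groups the answer depends on the prime.

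\smallskip

\textbf{In the rest of this introduction, $p$ is a prime, $V$ is a vector space of dimension $n$ over $\FF_p$, and $G$ is a $p$-subgroup of $\GL(V)$.} We write $d(H)$ for the minimal number of generators of a group $H$, and $[V,{}_jH]$ for $[V,H,\dots,H]$ with $j$ copies of $H$.

\smallskip

Our positive results rest on the following theorem, which is proved in Section~\ref{S:Class}. The bound on the index does not involve the class.

\begin{mtheorem}\label{MainClass}
Suppose $G$ has nilpotency class at most $c$, where $c\geq 1$. Then there is a normal subgroup $C$ of $G$ with
\[|G:C|\leq p^n\quad\mbox{and}\quad [V,{}_{c+1}C]=0.\]
If $c<p$, then $C$ has exponent dividing $p$, and so $|G:\Omega_1(G)|\leq p^n$.
\end{mtheorem}

The case $c=1$ is the result from \cite{HPPS} quoted above. Our proof is different from the one given there. It applies to the semidirect product of $V$ and $G$ a reduction which Thompson \cite{Thompson} introduced for the derived subgroup, and which Gonz\'alez-S\'anchez and Klopsch \cite{GSK} extended to other verbal subgroups, including the terms of the lower central series.

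\smallskip

As in \cite{HPPS}, we call a $p$-group \emph{$p$-central} if its centre contains all elements of order $p$ and, for $p=2$, also all elements of order $4$. The two parts of the next theorem answer the two questions for such groups.

\begin{mtheorem}\label{MainCentral}
The following hold for every prime $p$:
\begin{itemize}
\item[(a)] If $G$ is $p$-central, then $|\Omega_2(G)/\Omega_1(G)|\leq p^n$.
\item[(b)] Set $q=p$ if $p$ is odd, and $q=4$ if $p=2$. If $n\geq (q+3)m+1$, then $\GL(V)$ has a $p$-central $p$-subgroup $G$ of class at most $2$ with $d(\Phi(G))\geq m(m-1)/2$.
\end{itemize}
\end{mtheorem}

Groups of class less than $p$ are regular, so part (b) also gives a negative answer to Question~3.4 for regular groups if $p$ is odd. In fact \cite[Example~3.3]{HPPS}, which has class $2$, does so already. Regular $2$-groups are abelian, so nothing is left to prove for them. What remains is the case of powerful groups, and this is our main result.

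\begin{mtheorem}\label{MainPowerful}
The following hold:
\begin{itemize}
\item[(a)] If $p\geq 5$ and $G$ is powerful, then $d(\Phi(G))\leq n$.
\item[(b)] If $p=3$ and $G$ is powerful, then $d(\Phi(G))\leq 3n$.
\item[(c)] If $p=2$ and $n$ is sufficiently large, then $\GL(V)$ has a powerful $2$-subgroup $G$ of class at most $2$ with
\[d(\Phi(G))\geq n^{1+1/180}.\]
Moreover, $G$ can be chosen such that all its involutions are central and $\log_2|\Omega_2(G)/\Omega_1(G)|\geq n^{1+1/180}$.
\end{itemize}
\end{mtheorem}

Thus a linear bound holds for powerful groups if and only if $p$ is odd. The last sentence of (c) shows that Theorem~\ref{MainCentral}(a) would fail for $p=2$ if only the involutions were required to be central. The bounds in (a) and (b) have the right order of growth in $n$, since $\GL(V)$ contains a direct product of $\lfloor n/(p+1)\rfloor$ cyclic groups of order $p^2$. We do not know whether $3n$ can be replaced by $n$ in (b), and we have not tried to optimize the exponent in (c).

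\smallskip

We finish with two applications. The first gives a positive answer, for three classes of groups, to \cite[Question~3.1]{HPPS}, which concerns abelian sections of arbitrary $p$-subgroups of $\GL(n,p)$.

\begin{mcor}\label{CorSections}
Let $p$ be odd, and suppose $G$ is powerful, or $p$-central, or of class less than $p$. Set $r=3n$ if $p=3$ and $G$ is powerful, and set $r=n$ otherwise. Then every subgroup of $G/\Omega_1(G)$ can be generated by $r$ elements, and every abelian section of $G$ has at most $r$ cyclic factors of order greater than $p$.
\end{mcor}

The second extends \cite[Theorem~1.11]{HPPS} from abelian to powerful subgroups. For $p\geq 5$ the bound is the same as in the abelian case.

\begin{mcor}\label{CorAbstract}
Let $p$ be odd, and let $S$ be a finite $p$-group with a maximal elementary abelian normal subgroup of rank $k$. If $P$ is a powerful subgroup of $S$, then $d(\Phi(P))\leq 2k$ for $p\geq 5$, and $d(\Phi(P))\leq 4k$ for $p=3$.
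\end{mcor}

\section{Background}

\textbf{In this section $G$ is a finite $p$-group.}

\smallskip

We fix notation and state the results on $p$-groups that will be used. As usual, $\Omega_i(G)$ is the subgroup generated by the elements of order at most $p^i$, and $G^{p^i}$ is the subgroup generated by the $p^i$-th powers. The terms of the lower central series are $G=\gamma_1(G)$, $G'=\gamma_2(G)$, and so on. The order of an element $x$ is $o(x)$. Linear maps are written on the right.

\smallskip

The Three Subgroup Lemma will be used in the form
\[[A,B,C]\leq [B,C,A][C,A,B]\]
for normal subgroups $A,B,C$ of $G$. We also need the following theorems of Alperin and Thompson; see \cite[III.12.1 and III.12.2]{Huppert}.

\begin{theorem}\label{AlperinThompson}
Suppose $p$ is odd.
\begin{itemize}
\item[(a)] If $E$ is a maximal elementary abelian normal subgroup of $G$, then every element of order $p$ in $C_G(E)$ lies in $E$.
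\item[(b)] If $G$ is $p$-central, then $d(H)\leq d(\Omega_1(G))$ for every $H\leq G$.
\end{itemize}
\end{theorem}

The group $G$ is \emph{powerful} if $p$ is odd and $G'\leq G^p$, or if $p=2$ and $G'\leq G^4$. Quotients of powerful groups are clearly powerful. The next theorem goes back to Lubotzky and Mann \cite{LM}; see \cite[Lemma~2.4, Theorems~2.7 and~2.9]{DDMS}.

\begin{theorem}\label{PowerfulBasic}
Let $G$ be powerful and $i\geq 0$.
\begin{itemize}
\item[(a)] The group $G^{p^i}$ is powerful and consists of the $p^i$-th powers of the elements of $G$. Moreover, $[G^{p^i},G]\leq G^{p^{i+1}}=\Phi(G^{p^i})$.
\item[(b)] The map $G\rightarrow G^p/G^{p^2}$, $x\mapsto x^pG^{p^2}$ is a homomorphism.
\item[(c)] We have $d(H)\leq d(G)$ for every $H\leq G$.
\end{itemize}
\end{theorem}

For the subgroups $\Omega_i(G)$ of a powerful group we refer to Fern\'andez-Alcober \cite[Theorems~1 and~4]{FA}.

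\begin{theorem}\label{PowerfulOmega}
Let $G$ be powerful, let $p$ be odd, and let $i\geq 0$.
\begin{itemize}
\item[(a)] The exponent of $\Omega_i(G)$ divides $p^i$, and $|\Omega_i(G)|=|G:G^{p^i}|$.
\item[(b)] If $x,y\in G$ with $o(x)\leq p^{i+1}$ and $o(y)\leq p^i$, then $o([x^{p^j},y])\leq p^{i-j}$ for $0\leq j\leq i$.
\end{itemize}
\end{theorem}

\section{Large subgroups of small class}\label{S:Class}

In this section we prove Theorem~\ref{MainClass}. The argument for the following lemma is essentially that of \cite{Thompson} and \cite{GSK}. We give it in full, since we need to know that the resulting subgroup is normal and contains a certain centralizer.

\begin{lemma}\label{Reduction}
Let $H$ be a normal subgroup of a finite $p$-group $P$, and let $j\geq 2$. Then there is a normal subgroup $C$ of $P$ such that $C_H(\gamma_j(H))\leq C\leq H$, $\gamma_{j+1}(C)=1$ and
\[|H:C|\leq |\gamma_j(H):\gamma_j(H)\cap Z(H)|.\]
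\end{lemma}

\begin{proof}
We use induction on $|H|$. If $\gamma_{j+1}(H)=1$, take $C=H$. Otherwise choose a normal subgroup $K$ of $P$ which has index $p$ in $\gamma_{j+1}(H)$. Set
\[H_1:=\{h\in H\colon [\gamma_j(H),h]\leq K\}\quad\mbox{and}\quad M:=\{u\in\gamma_j(H)\colon [u,H]\leq K\}.\]

\emph{Step~1:} We show that $H_1$ is a proper subgroup of $H$, normal in $P$, with $|H:H_1|=|\gamma_j(H):M|$. The group $\gamma_{j+1}(H)/K$ is central in $P/K$, so
\[\gamma_j(H)\times H\rightarrow\gamma_{j+1}(H)/K,\quad (u,h)\mapsto [u,h]K\]
is a homomorphism in each variable. It is non-trivial, its values lie in a group of order $p$, and its left and right kernels are $M$ and $H_1$. Hence it induces a non-degenerate pairing between the elementary abelian groups $\gamma_j(H)/M$ and $H/H_1$, which therefore have the same order. Finally, $H_1$ is normal in $P$ since $H$ and $K$ are.

\smallskip

\emph{Step~2:} We show that $\gamma_j(H_1)\leq M$. This is the case $i=j$ of the assertion
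\[[\gamma_i(H_1),\gamma_{j+1-i}(H)]\leq K\qquad (1\leq i\leq j).\]
For $i=1$ it holds by the definition of $H_1$. Suppose it holds for some $i<j$. Then
\[[H_1,\gamma_{j-i}(H),\gamma_i(H_1)]\leq[\gamma_{j+1-i}(H),\gamma_i(H_1)]\leq K,\]
and also
\[[\gamma_{j-i}(H),\gamma_i(H_1),H_1]\leq[\gamma_j(H),H_1]\leq K.\]
The Three Subgroup Lemma gives $[\gamma_{i+1}(H_1),\gamma_{j-i}(H)]\leq K$, as required.

\smallskip

\emph{Step~3:} We complete the induction. Let $C$ be a subgroup as in the lemma for $H_1$ in place of $H$. Since $C_H(\gamma_j(H))\leq H_1$, we have
\[C_H(\gamma_j(H))\leq C_{H_1}(\gamma_j(H_1))\leq C.\]
Set $Y:=\gamma_j(H)\cap Z(H)$. Then $Y\leq Z(H_1)$ and $Y\leq M$. So Step~2 yields
\[|H_1:C|\leq|\gamma_j(H_1):\gamma_j(H_1)\cap Y|=|\gamma_j(H_1)Y:Y|\leq|M:Y|.\]
Together with Step~1 this gives $|H:C|\leq|\gamma_j(H):Y|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainClass}]
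Set $X:=V\rtimes G$ and $j:=c+1$. As $X/V$ has class at most $c$, we have $\gamma_j(X)\leq V$. In particular, $V$ centralizes $\gamma_j(X)$. By Lemma~\ref{Reduction} applied with $H=P=X$, there is thus a normal subgroup $X_0$ of $X$ with
\[V\leq X_0,\quad \gamma_{c+2}(X_0)=1\quad\mbox{and}\quad |X:X_0|\leq|V|=p^n.\]
Then $X_0=V\rtimes C$, where $C:=X_0\cap G$ is normal in $G$ and of index at most $p^n$. Since $[V,{}_{c+1}C]\leq\gamma_{c+2}(X_0)$, we have $[V,{}_{c+1}C]=0$. If $c<p$, then $x^p-1=(x-1)^p=0$ in $\End(V)$ for every $x\in C$.
\end{proof}

\section{The $p$-central groups}

In this section we prove Theorem~\ref{MainCentral}. The following lemma is well known; we include the short proof.

\begin{lemma}\label{CentralQuotient}
Let $p$ be odd and let $G$ be a finite $p$-central $p$-group. Then $G/\Omega_1(G)$ is $p$-central and $\Omega_1(G/\Omega_1(G))=\Omega_2(G)/\Omega_1(G)$. In particular, $\Omega_2(G)$ has class at most $2$.
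\end{lemma}

\begin{proof}
Set $Z:=\Omega_1(G)$, a central elementary abelian subgroup. An element $xZ$ of $G/Z$ has order at most $p$ if and only if $o(x)\leq p^2$, so $\Omega_1(G/Z)=\Omega_2(G)/Z$. Let $A/Z$ be a maximal elementary abelian normal subgroup of $G/Z$. Then $A'\leq Z$, and as $p$ is odd, $a\mapsto a^p$ is a homomorphism from $A$ to $Z$. For $a\in A$ and $g\in G$ we obtain $[a,g]^p=a^{-p}(a^p)^g=1$. Hence $A/Z$ is central in $G/Z$, and Theorem~\ref{AlperinThompson}(a) gives $A/Z=\Omega_1(G/Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainCentral}]
Let $G$ be $p$-central. Then $\Omega_2(G)$ has class less than $p$: for odd $p$ this follows from Lemma~\ref{CentralQuotient}, and for $p=2$ the group $\Omega_2(G)$ is abelian by definition. Theorem~\ref{MainClass} applied to $\Omega_2(G)$ now gives (a).

\smallskip

For (b) we may assume $n=(q+3)m+1$. Write $V=W\oplus W_1\oplus\dots\oplus W_m$, where $\dim W_i=q+1$ and $W$ has a basis $u_1,\dots,u_m,v,w_1,\dots,w_m$. Let $\xi_i\in\End(W)$ map $u_i$ to $v$ and $v$ to $w_i$, and let it annihilate the other basis vectors. Then $\xi_i\xi_l$ maps $u_i$ to $w_l$ and annihilates the other basis vectors, and all products of three of the $\xi_i$ are zero. Let $g_i$ act as $1+\xi_i$ on $W$, as a unipotent Jordan block on $W_i$, and trivially on $W_l$ for $l\neq i$. Note that $g_i$ has order $pq$ on $W_i$. Set $G:=\<g_1,\dots,g_m\>$.

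\smallskip

The commutator $[g_i,g_l]$ acts as $1+\xi_i\xi_l-\xi_l\xi_i$ on $W$ and trivially on $W_1,\dots,W_m$. So $G'$ is central and elementary abelian of rank $m(m-1)/2$. It follows that $G$ is a $p$-group with $\Phi(G)\leq Z(G)$. As $\Phi(G)$ is abelian and contains $G'$, we get $d(\Phi(G))\geq m(m-1)/2$. Now let $g\in G$ with $g^q=1$, and write $g=g_1^{\alpha_1}\cdots g_m^{\alpha_m}z$ with $z\in G'$. The action on $W_i$ shows that $p$ divides $\alpha_i$ for each $i$. Thus $g\in\Phi(G)\leq Z(G)$, and $G$ is $p$-central.
\end{proof}

\section{Powerful groups at odd primes}

\textbf{In this section $p$ is odd, $V$ is a vector space of dimension $n$ over $\FF_p$, and $G$ is a powerful $p$-subgroup of $\GL(V)$. We set
\[H:=\Omega_2(G),\quad U:=\Omega_1(G)\cap G^p\quad\mbox{and}\quad Z:=\Omega_1(G)\cap G^{p^2}.\]}

We prove parts (a) and (b) of Theorem~\ref{MainPowerful}. The group $G$ may have large class, so our first aim is to transfer the problem to $H$.

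\begin{lemma}\label{OmegaTwo}
The following hold:
\begin{itemize}
\item[(a)] $|H:\Omega_1(G)|=p^{d(\Phi(G))}$.
\item[(b)] $\gamma_3(H)\leq Z\leq Z(H)$. In particular, $H$ has class at most $3$.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem~\ref{PowerfulOmega}(a), we have $|H:\Omega_1(G)|=|G^p:G^{p^2}|$. As $G^p=\Phi(G)$ and $G^{p^2}=\Phi(G^p)$, this gives (a).

\smallskip

Let $y\in H$, so $o(y)\leq p^2$. Every element of $H'$ lies in $H\cap G^p$ and is therefore of the form $x^p$ with $o(x)\leq p^3$. By Theorem~\ref{PowerfulOmega}(b), the commutator $[x^p,y]$ has order at most $p$, and by Theorem~\ref{PowerfulBasic}(a) it lies in $G^{p^2}$. Hence $\gamma_3(H)\leq Z$. Every element of $Z$ is of the form $x^{p^2}$ with $o(x)\leq p^3$, and then $[x^{p^2},y]=1$ by Theorem~\ref{PowerfulOmega}(b). So $Z\leq Z(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainPowerful}(a)]
For $p\geq 5$, the class of $H$ is less than $p$ by Lemma~\ref{OmegaTwo}(b). So Theorem~\ref{MainClass} gives $|H:\Omega_1(G)|\leq p^n$, and the assertion follows from Lemma~\ref{OmegaTwo}(a).
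\end{proof}

For $p=3$, Theorem~\ref{MainClass} does not immediately produce a subgroup of exponent $3$. We use it instead to find a subgroup in which cubes are central. Since commutators in $G$ are cubes, this subgroup turns out to be close to having class $2$.

\begin{proof}[Proof of Theorem~\ref{MainPowerful}(b)]
Let $p=3$. By Lemma~\ref{OmegaTwo}(b) and Theorem~\ref{MainClass}, there is a subgroup $C\leq H$ with $|H:C|\leq 3^n$ and $[V,{}_4C]=0$.

\smallskip

\emph{Step~1:} We show that $C^3\leq Z(C)$ and $C'\leq U$. Let $J$ be the subspace of $\End(V)$ spanned by the elements $x-1$ with $x\in C$. Then $J$ is closed under multiplication and $J^4=0$. For $x\in C$ we have $x^3-1=(x-1)^3\in J^3$, so $x^3$ commutes with every element of $C$. Moreover, $C'\leq 1+J^2$, and every element of $1+J^2$ has order dividing $3$. Hence $C'\leq\Omega_1(G)\cap G^3=U$.

\smallskip

\emph{Step~2:} We show that $|C':C'\cap Z(C)|\leq 3^n$. By Theorem~\ref{PowerfulBasic}(b), the map
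\[\theta\colon H\rightarrow G^3/G^9,\quad x\mapsto x^3G^9\]
is a homomorphism. Cubes of elements of $H$ lie in $U$. Conversely, every element of $U$ is the cube of an element of order at most $9$. So the image of $\theta$ is $UG^9/G^9\cong U/Z$. Under this isomorphism the image of $C$ corresponds to $Y/Z$, where $Y:=C^3Z\leq U$. Therefore $|U:Y|\leq|H:C|\leq 3^n$. By Step~1 and Lemma~\ref{OmegaTwo}(b), the group $Y$ centralizes $C$. As $C'\leq U$, it follows that
\[|C':C'\cap Z(C)|\leq|C':C'\cap Y|\leq|U:Y|\leq 3^n.\]

\emph{Step~3:} We deduce the assertion. By Step~2 and Lemma~\ref{Reduction} with $j=2$, there is a subgroup $D\leq C$ of class at most $2$ with $|C:D|\leq 3^n$. By Theorem~\ref{MainClass}, $D$ has a subgroup of index at most $3^n$ whose exponent divides $3$. This subgroup lies in $\Omega_1(G)$ and has index at most $3^{3n}$ in $H$. Now apply Lemma~\ref{OmegaTwo}(a).
\end{proof}

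\section{Powerful $2$-groups}

In this section we prove Theorem~\ref{MainPowerful}(c). We will construct a group of class at most $2$ which has far more independent squares than commutators, and make it powerful by adjoining central fourth roots of the commutators. The input is of a combinatorial nature.

\smallskip

Let $\Gamma$ be a finite set and $E\subseteq\Gamma\times\Gamma$. We call a subset $I$ of $(\Gamma\times\Gamma)\setminus E$ an \emph{$E$-crown} if $(a,c')\in E$ for any two distinct members $(a,c)$ and $(a',c')$ of $I$.

\begin{lemma}\label{CrownsToGroups}
Let $I_1,\dots,I_m$ be pairwise disjoint $E$-crowns, and set $N:=|I_1|+\dots+|I_m|$. If $n\geq 2|\Gamma|+m+3|E|$, then $\GL(n,2)$ has a powerful $2$-subgroup $G$ of class at most $2$ such that
\[d(\Phi(G))\geq N,\quad \Omega_1(G)\leq Z(G)\quad\mbox{and}\quad|\Omega_2(G)/\Omega_1(G)|\geq 2^N.\]
\end{lemma}

\begin{proof}
We may assume $n=2|\Gamma|+m+3|E|$. Let $V$ be the vector space over $\FF_2$ with basis
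\[u_a\ (a\in\Gamma),\quad v_b\ (1\leq b\leq m),\quad v_{e,1},v_{e,2},v_{e,3}\ (e\in E),\quad w_c\ (c\in\Gamma).\]
Set $I:=I_1\cup\dots\cup I_m$. We define endomorphisms of $V$ as follows, with the understanding that all basis vectors whose image is not shown are mapped to zero:
\begin{align*}
\epsilon_{(a,c)}&\colon u_a\mapsto w_c&&\mbox{for }(a,c)\in\Gamma\times\Gamma,\\
\xi_i&\colon u_a\mapsto v_b\mapsto w_c&&\mbox{for }i=(a,c)\in I_b,\\
\tau_e&\colon u_a\mapsto v_{e,1}\mapsto v_{e,2}\mapsto v_{e,3}\mapsto w_c&&\mbox{for }e=(a,c)\in E.
\end{align*}
These maps are strictly triangular with respect to the given basis. So the elements $x_i:=1+\xi_i$ $(i\in I)$ and $t_e:=1+\tau_e$ $(e\in E)$ generate a $2$-subgroup $G$ of $\GL(V)$.

\smallskip

\emph{Step~1:} We show that $G$ is powerful and of class at most $2$. The product of any $\epsilon_{(a,c)}$ with any of the maps above, in either order, is zero. Moreover, $\xi_i\tau_e=\tau_e\xi_i=0$ for all $i$ and $e$, and $\tau_e\tau_f=0$ for $e\neq f$. Hence $T:=\<t_e\colon e\in E\>$ is central in $G$. We also have $\tau_e^4=\epsilon_e$ and thus $t_e^4=1+\epsilon_e$.

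Let $i=(a,c)\in I_b$ and $i'=(a',c')\in I_{b'}$. Then $\xi_i\xi_{i'}=0$ if $b\neq b'$, and $\xi_i\xi_{i'}=\epsilon_{(a,c')}$ if $b=b'$. So $x_i$ and $x_{i'}$ commute if $b\neq b'$. If $b=b'$ and $i\neq i'$, then $(a,c')$ and $(a',c)$ lie in $E$, and
\[[x_i,x_{i'}]=1+\epsilon_{(a,c')}+\epsilon_{(a',c)}=t_{(a,c')}^4\,t_{(a',c)}^4.\]
Therefore $G'\leq T^4\leq G^4\cap Z(G)$.

\smallskip

\emph{Step~2:} We show that $d(\Phi(G))\geq N$. The elements $x_i^2=1+\epsilon_i$ are central involutions. So $Z_0:=T\<x_i^2\colon i\in I\>$ is central, and it contains $\Phi(G)$ since $G/Z_0$ is elementary abelian. The $\epsilon_i$ are linearly independent, so the $x_i^2$ generate an elementary abelian subgroup of rank $N$ in the abelian group $\Phi(G)$. This proves the claim.

\smallskip

\emph{Step~3:} We prove the assertions on $\Omega_1(G)$ and $\Omega_2(G)$. Every $g\in G$ can be written as $g=(\prod_{i\in I}x_i^{\alpha_i})z$ with $\alpha_i\in\{0,1\}$ and $z\in Z_0$, the product being taken in some fixed order. As $G/T$ is abelian and $z^2\in T$, we have
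\[g^2\in\Bigl(1+\sum_{i\in I}\alpha_i\epsilon_i\Bigr)T.\]
Every element of $T$ differs from $1$ by a linear combination of the maps $\tau_e^j$ with $e\in E$ and $1\leq j\leq 4$. Since $I\cap E=\emptyset$, these maps and the $\epsilon_i$ $(i\in I)$ are together linearly independent. Hence $g^2\in T$ if and only if all $\alpha_i$ are zero. It follows that $\Omega_1(G)\leq Z_0$ and that the $x_i$ are independent modulo $Z_0$. As each $x_i$ has order $4$, we get $|\Omega_2(G)/\Omega_1(G)|\geq 2^N$.
\end{proof}

It remains to find a sparse set $E$ whose complement contains many large disjoint crowns. We let $E$ consist of the pairs of points in a Hamming cube which are unusually close, and we form a crown from pairs with a common midpoint. The use of midpoints together with concentration of distances is modelled on the construction of induced matchings by Alon, Moitra and Sudakov \cite{AMS}.

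\begin{lemma}\label{Crowns}
Let $k$ be sufficiently large, and set $\Gamma:=\{0,1\}^k$ and $\delta:=\exp(-k/128)$. Then there are a set $E\subseteq\Gamma\times\Gamma$ and pairwise disjoint $E$-crowns $I_1,\dots,I_m$ with
\[|E|\leq\delta\,4^k,\quad m\leq\delta\,4^k\quad\mbox{and}\quad|I_1|+\dots+|I_m|\geq 4^k/10.\]
\end{lemma}

\begin{proof}
Let $E$ be the set of pairs whose Hamming distance is at most $7k/16$. We use Hoeffding's inequality \cite{Hoeffding} in the following form: a sum of $k$ independent $\{0,1\}$-valued random variables exceeds its mean by at least $k/16$ with probability at most $\delta$, and the same holds for deviations below the mean. In particular, $|E|\leq\delta\,4^k$.

\smallskip

Set $m:=\lfloor\delta\,4^k\rfloor$ and $t:=\lfloor 1/(4\delta)\rfloor$. As $k$ is large, we have $4^k/5\leq mt\leq 4^k/4$. Independently for each $b\in\{1,\dots,m\}$ we make the following random choices. First pick $z_b\in\Gamma$ uniformly. Then pick pairs $(a_{br},c_{br})$ for $r=1,\dots,t$, independently for different $r$ and different coordinates, as follows. If $z$ is a coordinate of $z_b$, then the corresponding coordinates of $(a_{br},c_{br})$ are
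\[(z,z),\quad(z,1-z)\quad\mbox{or}\quad(1-z,z)\]
with probability $1/2$, $1/4$ and $1/4$ respectively.

\smallskip

Each pair $(a_{br},c_{br})$ is then uniformly distributed on $\Gamma\times\Gamma$, so it lies in $E$ with probability at most $\delta$. For $r\neq r'$, the points $a_{br}$ and $c_{br'}$ differ in each coordinate with probability $2\cdot\frac14\cdot\frac34=\frac38$, independently for different coordinates. As $\frac38+\frac1{16}=\frac7{16}$, we have $(a_{br},c_{br'})\notin E$ with probability at most $\delta$. Call an index $(b,r)$ \emph{good} if the following hold:
\begin{itemize}
\item[(i)] $(a_{br},c_{br})\notin E$;
\item[(ii)] $(a_{br},c_{br'})\in E$ for all $r'\neq r$;
\item[(iii)] $(a_{br},c_{br})\neq(a_{b'r'},c_{b'r'})$ for all $b'\neq b$ and all $r'$.
\end{itemize}
The probability that a given index is not good is at most
\[\delta+(t-1)\delta+mt\,4^{-k}\leq 1/2.\]
So we can fix an outcome with at least $mt/2\geq 4^k/10$ good indices. Let $I_b$ be the set of pairs $(a_{br},c_{br})$ for which $(b,r)$ is good. By (i) and (ii), $I_b$ is an $E$-crown, and distinct good indices $(b,r)$ and $(b,r')$ give distinct members of $I_b$. By (iii), the sets $I_b$ are pairwise disjoint.
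\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainPowerful}(c)]
Set $\eta:=1/(128\ln 4)$, so that $\delta\,4^k=4^{(1-\eta)k}$ in Lemma~\ref{Crowns}. Let $n$ be large, and choose $k$ maximal with $5\cdot4^{(1-\eta)k}\leq n$. Then $n<20\cdot4^{(1-\eta)k}$. For $E$ and $I_1,\dots,I_m$ as in Lemma~\ref{Crowns}, we have
\[2|\Gamma|+m+3|E|\leq 2^{k+1}+4\cdot4^{(1-\eta)k}\leq n.\]
Hence Lemma~\ref{CrownsToGroups} applies with
\[N\geq\frac{4^k}{10}\geq\frac1{10}\Bigl(\frac{n}{20}\Bigr)^{1/(1-\eta)}.\]
Since $\eta>1/178$, we have $1/(1-\eta)>1+1/177$. So $N\geq n^{1+1/180}$ if $n$ is sufficiently large.
\end{proof}

\section{The proofs of the corollaries}

\textbf{In this section $p$ is odd.}

\begin{proof}[Proof of Corollary~\ref{CorSections}]
Set $\Omega:=\Omega_1(G)$. We first show that $\Omega$ has exponent dividing $p$ and that every subgroup of $G/\Omega$ can be generated by $r$ elements.

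If $G$ has class less than $p$, then $G$ is regular and $\Omega$ has exponent dividing $p$; see \cite[III.10.2 and III.10.5]{Huppert}. Moreover, $|G/\Omega|\leq p^n$ by Theorem~\ref{MainClass}.

If $G$ is $p$-central, then $\Omega$ is elementary abelian. By Lemma~\ref{CentralQuotient} and Theorem~\ref{MainCentral}(a), the group $G/\Omega$ is $p$-central with $|\Omega_1(G/\Omega)|\leq p^n$. So the claim follows from Theorem~\ref{AlperinThompson}(b).

Suppose now that $G$ is powerful. By Theorem~\ref{PowerfulOmega}(a), applied to $G$ and to $G^p$, the exponent of $\Omega$ divides $p$, and
\[|G:G^p\Omega|=\frac{|G:G^p|\cdot|\Omega\cap G^p|}{|\Omega|}=|\Omega_1(G^p)|=|G^p:G^{p^2}|.\]
Thus $d(G/\Omega)=d(\Phi(G))\leq r$ by Theorem~\ref{MainPowerful}. As $G/\Omega$ is powerful, the claim follows from Theorem~\ref{PowerfulBasic}(c).

\smallskip

Finally, let $A=H/K$ be an abelian section of $G$. The image of $H\cap\Omega$ in $A$ lies in $\Omega_1(A)$, so $A/\Omega_1(A)$ is a quotient of $H\Omega/\Omega$. Hence $d(A/\Omega_1(A))\leq r$, and this is the number of cyclic factors of $A$ of order greater than $p$.
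\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorAbstract}]
Let $E$ be a maximal elementary abelian normal subgroup of $S$ of rank $k$, and set $C:=C_S(E)$. By Theorem~\ref{AlperinThompson}(a), $C$ is $p$-central with $\Omega_1(C)=E$. So $d(\Phi(P)\cap C)\leq k$ by Theorem~\ref{AlperinThompson}(b). The group $PC/C$ is a powerful subgroup of $\GL(E)$, and its Frattini subgroup is isomorphic to $\Phi(P)/(\Phi(P)\cap C)$. By Theorem~\ref{MainPowerful}, this quotient can be generated by $k$ elements if $p\geq 5$, and by $3k$ elements if $p=3$. The assertion follows.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AMS} N.~Alon, A.~Moitra and B.~Sudakov, \emph{Nearly complete graphs decomposable into large induced matchings and their applications}, J. Eur. Math. Soc. \textbf{15} (2013), 1575--1596.

\bibitem{DDMS} J.~D. Dixon, M.~P.~F. du~Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-$p$ groups}, second ed., Cambridge Studies in Advanced Mathematics, vol.~61, Cambridge University Press, 1999.

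\bibitem{FA} G.~A. Fern\'andez-Alcober, \emph{Omega subgroups of powerful $p$-groups}, Israel J. Math. \textbf{162} (2007), 75--79.

\bibitem{GSK} J.~Gonz\'alez-S\'anchez and B.~Klopsch, \emph{On $w$-maximal groups}, J. Algebra \textbf{328} (2011), 155--166.

\bibitem{HPPS} Z.~Halasi, K.~Podoski, L.~Pyber and E.~Szab\'o, \emph{On $p$-groups with a maximal elementary abelian normal subgroup of rank $k$}, arXiv:2305.02037.

\bibitem{Hoeffding} W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{Huppert} B.~Huppert, \emph{Endliche Gruppen I}, Springer-Verlag, Berlin, 1967.

\bibitem{LM} A.~Lubotzky and A.~Mann, \emph{Powerful $p$-groups. I. Finite groups}, J. Algebra \textbf{105} (1987), 484--505.

\bibitem{Thompson} J.~G. Thompson, \emph{A replacement theorem for $p$-groups and a conjecture}, J. Algebra \textbf{13} (1969), 149--151.

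\end{thebibliography}

\end{document}
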